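\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\soup}{\mathop{\mathrm{sup}^*}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Restricted Bergman kernels of transcendental classes]{Restricted Bergman kernel asymptotics\\ for transcendental classes}
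\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the restricted volumes of an arbitrary big $(1,1)$-class on a compact K\"ahler manifold count sections. The sections are holomorphic up to an error smaller than every exponential. For every smooth weight, their restricted Bergman kernels converge in total variation to the restricted equilibrium measure. We also determine how many of them extend with a prescribed exponential loss of norm.
\end{abstract}

\maketitle

\section{Introduction}

Restricted volumes were introduced to count the sections of a line bundle which extend from a subvariety. They are now also used for classes which come from no line bundle. The purpose of this paper is to find what they count in that case.

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $\theta$ is a smooth closed real $(1,1)$-form whose class $\alpha$ is big. By a {\em subvariety} we mean a holomorphic map $\iota:Z\to X$, bimeromorphic onto its image, from a connected compact K\"ahler manifold of dimension $p\geq1$. Thus singular subvarieties are treated through a resolution. We fix a volume form $d\mu$ on $Z$. The non-K\"ahler locus of $\alpha$, which is the augmented base locus in the algebraic case, is denoted by $E$.

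Suppose first that $X$ is projective, $\alpha=c_1(L)$ and $\iota(Z)\nsubseteq E$. The image of $H^0(X,mL)$ in $H^0(Z,m\iota^*L)$ then has dimension asymptotic to $\Vol_{X|Z}(L)\,m^p/p!$ (\cite{ELMNP09}). For smooth subvarieties, Hisamoto \cite{His12} proved that the normalized Bergman kernels of these images converge weakly to the Monge--Amp\`ere measure of a restricted equilibrium weight $P_{X|Z}\varphi$. This extended theorems of Tian \cite{Tia90} and Berman \cite{Ber09}. He deduced the formula
\begin{equation}\label{defvol}
 \Vol_{X|Z}(\alpha)=\int_Z\big\langle(\iota^*T_{\min})^p\big\rangle,
\end{equation}
where $T_{\min}\in\alpha$ has minimal singularities, and took it as the definition for an arbitrary big class. The resulting invariant has been studied in \cite{Mat13}, \cite{CT22} and \cite{WN21}, among other places. However, the sections are lost in this generalization. A very general complex torus of dimension at least two, for example, has no divisor at all.

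The usual substitute goes back to Laeng \cite{Lae02} and Demailly \cite{Dem10}. One approximates $m\theta$ by the curvature of a smooth line bundle, and takes the eigensections of $\db^*\db$ with small eigenvalues. When $\theta$ is K\"ahler, Popovici \cite{Pop13} obtained a version of Tian's theorem in this way. In general, though, the dimension of these spaces is governed by the integral of $\theta^n$ over the set where $\theta>0$, which is not an invariant of $\alpha$. Their holomorphy is also destroyed by a change of metric, since $e^{-m\varphi}$ is exponentially large. We therefore ask for much more.

\begin{dfn}\label{series}
A sequence $\ep_m\geq0$ is {\em negligible} if $e^{Cm}\ep_m\to0$ for every $C$. An {\em almost holomorphic linear series} for $\theta$ consists of smooth Hermitian line bundles $L_m\to X$ with unitary connections, and finite dimensional spaces $H_m\subseteq C^\infty(X,L_m)$, such that the following hold.
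\begin{itemize}
 \item[$(1)$] The Chern forms $\theta_m$ of $L_m$ satisfy $\theta_m/m\to\theta$ in $C^\infty$.
 \item[$(2)$] $\norm{\db S}_{C^1(X)}\leq\ep_m\norm{S}_{L^2(X)}$ for all $S\in H_m$, with $\ep_m$ negligible.
\end{itemize}
Here $\db$ is the $(0,1)$-part of the connection. $\hfill\Box$
\end{dfn}

For such sections it is not meaningful to distinguish those which vanish on $Z$ from those which are extremely small there. So we keep track of the cost of extension.

\begin{dfn}\label{kernel}
Let $R=\iota^*:H_m\to L^2(Z,\iota^*L_m)$, where $H_m$ has the $L^2$-norm of $X$. For $t>0$, let $H^t_m(X|Z)$ be the image under $R$ of the sum of the eigenspaces of $R^*R$ with eigenvalues at least $e^{-tm}$. For $\varphi\in C^\infty(Z;\mathbb{R})$, the {\em restricted Bergman kernel} is
\begin{equation*}
 B^t_{X|Z}(m\varphi):=\sum_i\abs{s_i}^2e^{-m\varphi},
\end{equation*}
where $\{s_i\}$ is an orthonormal basis of $H^t_m(X|Z)$ for $\norm{s}^2_{m\varphi}:=\int_Z\abs{s}^2e^{-m\varphi}d\mu$. $\hfill\Box$
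\end{dfn}

Our main result is the following. The spaces $H_m$ in it depend neither on $Z$ nor on $\varphi$.

\begin{thm}\label{main}
There exist an almost holomorphic linear series $(L_m,H_m)$ for $\theta$ and a compact pluripolar set $\Sigma\subseteq X$ with the following property. Let $\iota:Z\to X$ be any subvariety whose image is contained neither in $E$ nor in $\Sigma$. If $t_m\to\infty$ slowly enough, depending only on the subvariety and $d\mu$, then for every $\varphi\in C^\infty(Z;\mathbb{R})$
\begin{equation*}
 \frac{B^{t_m}_{X|Z}(m\varphi)}{m^p/p!}\,d\mu\ \longrightarrow\ \MA(P_{X|Z}\varphi)
\end{equation*}
in total variation. In particular,
\begin{equation*}
 \Vol_{X|Z}(\alpha)=\lim_{m\to\infty}\frac{\dim H_m^{t_m}(X|Z)}{m^p/p!},\qquad
 \Vol(\alpha)=\lim_{m\to\infty}\frac{\dim H_m}{m^n/n!}.
\end{equation*}
The set $\Sigma$ can be chosen to miss any given finite set.
\end{thm}

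The space $H_m$ is spanned by the eigensections of $\db^*\db$ below a negligible threshold. By the last assertion, any finitely many subvarieties not contained in $E$ can be included.

The extension problem also has an exact answer for finite $t$. Put
\begin{equation*}
 D_t:=\Big\{\,\soup\{\iota^*\psi\mid\psi\in\PSH(X,\theta),\ \psi\leq t,\ \iota^*\psi\leq0\}=0\,\Big\}\subseteq Z .
\end{equation*}

\begin{thm}\label{weyl}
Assume $\iota(Z)\nsubseteq E$. For every almost holomorphic linear series for $\theta$ and every $t>0$,
\begin{equation*}
 \limsup_{m\to\infty}\frac{\dim H^t_m(X|Z)}{m^p/p!}\leq\int_{D_t}(\iota^*\theta)^p .
\end{equation*}
In the situation of Theorem \ref{main}, the limit exists and equality holds for all but countably many $t$. The right hand side increases to $\Vol_{X|Z}(\alpha)$ as $t\to\infty$.
\end{thm}

Thus (\ref{defvol}) is the largest possible asymptotic number of almost holomorphic sections which extend at an exponential cost. For line bundles, limit distributions of the relative spectrum of two norms were studied by Chen and Maclean \cite{CM15}, and the extension operator of a positively curved line bundle by Finski \cite{Fin21}.

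We now describe the proofs. The upper bounds combine Berman's local Morse inequality \cite{Ber04} with a maximum principle, which turns almost holomorphic sections into exactly $\theta$-plurisubharmonic functions in the limit. As in \cite{His12}, it then suffices to bound the dimension from below. The obstacle is the identity $\db^2S=-2\pi\sqrt{-1}\,\theta_m^{0,2}S$. It shows that $H_m=0$ for large $m$ if, say, $\abs{\theta_m^{0,2}}\geq m^{-C}$ everywhere. One has to move $\theta_m^{0,2}$ to a set on which sections can be made negligible at almost no cost. On a projective manifold, a neighborhood of an ample divisor will do. In general we use the following replacement for such a divisor.

\begin{thm}\label{thin}
Let $F\subseteq X$ be finite. There is an $\omega$-plurisubharmonic function $u\leq0$ such that $\Sigma:=\{u=-\infty\}$ is compact and disjoint from $F$, and
\begin{equation*}
 \omega+dd^cu=0\quad\text{on }X\setminus\Sigma .
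\end{equation*}
In particular, $X\setminus\Sigma$ is Stein.
\end{thm}

The idea of concentrating the $(0,2)$-curvature near a divisor appears in the work of Liu, Ma, Marinescu and Qin \cite{LMMQ26} on transcendental Morse inequalities. Currents carried by pluripolar sets were studied by McCleerey \cite{McC21}, and Tosatti \cite[Proposition 2.1]{Tos26} found in each K\"ahler class a closed positive current whose support has measure zero. Theorem \ref{thin} is proved in Section 5, independently of the other sections. Its local step adapts the approximation of currents by divisors due to Duval and Sibony \cite{DS95} (see also \cite{Gue99}).

\begin{rem}
We obtain no rate of convergence, and we do not claim that the spaces $H_m$ form a ring. Subvarieties of $E$ or of $\Sigma$ are not covered by Theorem \ref{main}. The K\"ahler hypothesis is essential in our proof of Theorem \ref{thin}. $\hfill\Box$
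\end{rem}

\section{Monge--Amp\`ere operator}

This section collects the known results which we use. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$, abbreviate plurisubharmonic to psh, and put
\begin{equation*}
 V:=\sup\{\psi\in\PSH(X,\theta)\mid\psi\leq0\}.
\end{equation*}
By \cite[Theorem 3.17]{Bou04}, $E$ is analytic and there is a $\theta$-psh function $\psi_0$, smooth outside $E$, such that $\theta+dd^c\psi_0$ dominates a positive multiple of $\omega$. So $V$ is locally bounded outside $E$.

From now on assume $\iota(Z)\nsubseteq E$. Let $\mathcal{P}$ be the set of $\iota^*\theta$-psh functions on $Z$ which are locally bounded outside $\iota^{-1}(E)$. For $w\in\mathcal{P}$, the measure $\MA(w)$ is the Bedford--Taylor product $(\iota^*\theta+dd^cw)^p$ on $Z\setminus\iota^{-1}(E)$, extended by zero. It does not charge pluripolar sets. Formula (\ref{defvol}) reads $\Vol_{X|Z}(\alpha)=\int_Z\MA(\iota^*V)$.

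If $w_j\in\mathcal{P}$ increase almost everywhere to $w\in\mathcal{P}$, then $\MA(w_j)\to\MA(w)$ weakly outside $\iota^{-1}(E)$ (\cite{BT82}). Hence
\begin{equation}\label{lsc}
 \int_O\MA(w)\leq\liminf_{j\to\infty}\int_O\MA(w_j)\qquad\text{for every open }O\subseteq Z.
\end{equation}
For smooth $\varphi$ on $Z$ we write $\theta_\varphi:=\iota^*\theta+dd^c\varphi$.

\begin{thm}\label{MAfacts}
Let $w,w'\in\mathcal{P}$ and $\varphi\in C^\infty(Z;\mathbb{R})$.
\begin{itemize}
 \item[$(1)$] {\rm(\cite[Theorem 1.16]{BEGZ10})} If $w\leq w'+O(1)$, then $\int_Z\MA(w)\leq\int_Z\MA(w')$.
 \item[$(2)$] {\rm(Demailly's inequality, see \cite[Chapter 3]{GZ17})} If $w\leq w'$, then $\one_{\{w=w'\}}\MA(w)\leq\MA(w')$.
 \item[$(3)$] {\rm(\cite{DNT21})} If $w\leq\varphi$, then $\one_{\{w=\varphi\}}\MA(w)=\one_{\{w=\varphi\}}\theta_\varphi^p$.
\end{itemize}
\end{thm}

Let $\mathcal{K}$ be the set of $\theta$-psh functions $\psi$ on $X$ such that $e^\psi$ is continuous, $\psi$ is finite outside $E$ and smooth where it is finite, and $\theta+dd^c\psi$ dominates a positive multiple of $\omega$. This set is stable under regularized maxima. Demailly's regularization theorem (\cite{Dem92}, \cite[Theorem 3.2]{DP04}) gives the following.

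\begin{thm}\label{reg}
If $\psi\geq\psi_0-O(1)$ and $\theta+dd^c\psi$ dominates a positive multiple of $\omega$, then $\psi$ is the limit of a decreasing sequence in $\mathcal{K}$.
\end{thm}

Finally we recall the H\"ormander--Demailly estimate (\cite{Dem82}). There is $C_0=C_0(X,\omega)$ with the following property. Let $\Omega\subseteq X$ be a Stein open set, and let $L\to\Omega$ be a holomorphic line bundle with a possibly singular metric of curvature at least $C_0\omega$. Then every square integrable $\db$-closed $L$-valued $(0,1)$-form $g$ is $\db v$ for some $v$ with $\int_\Omega\abs{v}^2\leq\int_\Omega\abs{g}^2$.

\section{Restricted Bergman kernel asymptotics}

\subsection{Restricted equilibrium weights}

We refine Hisamoto's envelope by imposing a bound on the extensions.

\begin{dfn}
For $\varphi\in C^\infty(Z;\mathbb{R})$ and $t\in\mathbb{R}$, put
\begin{align*}
 P_{X|Z}\varphi&:=\soup\{\iota^*\psi\mid\psi\in\PSH(X,\theta),\ \iota^*\psi\leq\varphi\},\\
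 P^t\varphi&:=\soup\{\iota^*\psi\mid\psi\in\PSH(X,\theta),\ \iota^*\psi\leq\varphi,\ \psi\leq t\},\\
 Q^t\varphi&:=\sup\{w\in\PSH(Z,\iota^*\theta)\mid w\leq\min(\varphi,\iota^*V+t)\}.
\end{align*}
Here $\soup$ is the upper semicontinuous regularization of the supremum. $\hfill\Box$
\end{dfn}

All three functions belong to $\mathcal{P}$, and
\begin{equation*}
 \iota^*V+\min(t,\inf\varphi)\leq P^t\varphi\leq Q^t\varphi\leq\iota^*V+t .
\end{equation*}
By Theorem \ref{MAfacts} (1), $\MA(P^t\varphi)$ and $\MA(Q^t\varphi)$ both have mass $\Vol_{X|Z}(\alpha)$. As $t\to\infty$, $P^t\varphi$ increases almost everywhere to $P_{X|Z}\varphi$. So (\ref{lsc}) and Theorem \ref{MAfacts} give
\begin{equation}\label{mass}
 \int_Z\MA(P_{X|Z}\varphi)=\Vol_{X|Z}(\alpha),\qquad
 \one_{\{P^t\varphi=\varphi\}}\theta_\varphi^p\leq\MA(P_{X|Z}\varphi).
\end{equation}

\begin{lem}\label{approx}
Let $\mathcal{K}^t(\varphi):=\{\psi\in\mathcal{K}\mid\iota^*\psi<\varphi,\ \psi<t\}$.
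\begin{itemize}
 \item[$(1)$] If $\psi$ is $\theta$-psh, $\iota^*\psi\leq\varphi$ and $\psi\leq t$, then $\psi\leq\sup\mathcal{K}^t(\varphi)$ on $X\setminus E$.
 \item[$(2)$] There is an increasing sequence $\psi_j\in\mathcal{K}^t(\varphi)$, $j\geq1$, with $\iota^*\psi_j\to P^t\varphi$ outside a pluripolar set.
\end{itemize}
\end{lem}

\begin{proof}
Normalize $\psi_0\leq\min(t,\inf\varphi)-1$. For $0<\delta<1$, the function $(1-\delta)\max(\psi,\psi_0)+\delta\psi_0$ satisfies both constraints with margin $\delta$. Apply Theorem \ref{reg} to it. By Dini's lemma for upper semicontinuous functions, the approximants eventually belong to $\mathcal{K}^t(\varphi)$. They are at least $(1-\delta)\psi+\delta\psi_0$, and $\delta\to0$ gives (1). The family $\mathcal{K}^t(\varphi)$ is directed, so (2) follows from Choquet's lemma and \cite{BT82}.
\end{proof}

The next theorem says that, as far as Monge--Amp\`ere measures are concerned, the inequality $w\leq\iota^*V+t$ is the only obstruction to an extension bounded by $t$. The gluing in its proof is of the type used in \cite{CGZ13}.

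\begin{thm}\label{PQ}
We have $\MA(P^t\varphi)=\MA(Q^t\varphi)$ and
\begin{equation*}
 \one_{\{Q^t\varphi=\varphi\}}\theta_\varphi^p=\one_{\{P^t\varphi=\varphi\}}\theta_\varphi^p .
\end{equation*}
\end{thm}

\begin{proof}
Write $P=P^t\varphi$ and $Q=Q^t\varphi$. If $p=n$, every $\iota^*\theta$-psh function comes from $X$, so $P=Q$. Assume $p<n$.

{\em Claim}: $\MA(P)$ is carried by $\{P=\min(\varphi,\iota^*V+t)\}$.

{\em Proof of the claim.} We may ignore a proper analytic subset of $Z$. So take $z_0$ with $P(z_0)<\min(\varphi,\iota^*V+t)(z_0)$, such that $x_0=\iota(z_0)\notin E$ and $\iota$ is a closed embedding over a neighborhood of $x_0$. Choose coordinates $(z',z'')$ centered at $x_0$ in which $\iota(Z)=\{z''=0\}$, and write $\theta=dd^c\rho$ there.

Lemma \ref{approx} (1), applied to $V+t$ and the constant weight $t$, gives $\psi_*\in\mathcal{K}$ with $\psi_*<t$ and $\psi_*(x_0)>P(z_0)$. Choose small closed balls $b',b''$, with $b'\times b''$ disjoint from $E$, and a constant $c$ such that
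\begin{equation*}
 P+\rho<c<\varphi+\rho\ \text{ on }b'\times\{0\},\qquad c<\psi_*+\rho\ \text{ on }b'\times b''.
\end{equation*}
Let $\psi_j$ be as in Lemma \ref{approx} (2). Let $w_j$ be the continuous psh function on $b'$ with $(dd^cw_j)^p=0$ and boundary values $(\psi_j+\rho)(\cdot,0)$ (\cite{BT76}). Then $(\psi_j+\rho)(\cdot,0)\leq w_j<c$.

Take a quasi-psh function $\sigma\leq0$ on $X$ with $e^\sigma$ continuous and $\{\sigma=-\infty\}=\iota(Z)$ (\cite[Lemma 2.1]{DP04}). For small $\ep>0$, the function $\psi^\ep:=\max(\psi_j,\psi_*+\ep\sigma)$ is $\theta$-psh, is less than $t$, and equals $\psi_j$ on $\iota(Z)$. Fix $\delta>0$. Then for small $\ep$
\begin{equation*}
 w_j(z')-\delta-\rho<\psi^\ep\quad\text{on }\partial(b'\times b'').
\end{equation*}
Indeed, near $\partial b'\times\{0\}$ the left hand side is less than $\psi_j$ by continuity. The rest of the boundary is a compact set disjoint from $\iota(Z)$, on which $\psi_*+\ep\sigma+\rho>c$ for small $\ep$.

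So we may replace $\psi^\ep$ on $b'\times b''$ by $\max(\psi^\ep,w_j(z')-\delta-\rho)$. The result is $\theta$-psh on $X$, and by the choice of $c$ it is a competitor for $P$. Letting $\delta\to0$, we get $w_j\leq P+\rho$ on $b'$. Hence $w_j$ increases almost everywhere to $P+\rho$, and $\MA(P)=0$ near $z_0$. This proves the claim.

By the claim, $\MA(P)$ is carried by $\{P=Q\}$. Theorem \ref{MAfacts} (2) gives $\MA(P)\leq\MA(Q)$, and the two masses are equal. So $\MA(P)=\MA(Q)$ and $\one_{\{Q=\varphi\}}\MA(Q)=\one_{\{P=\varphi\}}\MA(P)$. Theorem \ref{MAfacts} (3) finishes the proof.
\end{proof}

\subsection{The upper bound}

In this subsection $(L_m,H_m)$ is any almost holomorphic linear series for $\theta$. Trivialize $L_m$ on a coordinate ball of radius $m^{-1/2}$ by radial parallel transport, and dilate the ball to unit size. The connection forms are then bounded in $C^\infty$, uniformly in $m$. Interior elliptic estimates therefore give, for every smooth section $S$,
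\begin{equation}\label{submean}
 \abs{S(x)}^2\leq Cm^n\int_{B(x,m^{-1/2})}\abs{S}^2+C\sup_{B(x,m^{-1/2})}\abs{\db S}^2 .
\end{equation}
The same estimate holds on $Z$, with $p$ in place of $n$. It also holds after multiplying the metric by $e^{-m\varphi}$, on compact subsets of any open set where $\varphi$ is smooth.

\begin{lem}\label{limit}
Let $S_m$ be smooth sections of $L_m$, given along a subsequence. Assume that $\sup\abs{S_m}\leq e^{Cm}$ and that $\norm{\db S_m}_{C^1}$ is negligible. Then
\begin{equation*}
 v(x):=\limsup_{m\to\infty,\ y\to x}\frac1m\log\abs{S_m(y)}^2
\end{equation*}
is $\theta$-psh or identically $-\infty$. The same holds on $Z$ for $\iota^*L_m$ and $\iota^*\theta$.
\end{lem}

\begin{proof}
The function $v$ is upper semicontinuous. By the viscosity characterization of psh functions (\cite[Section 1]{EGZ11}), it suffices to show the following: if $q$ is smooth and $v-q$ has a finite strict local maximum at $x$, then $(\theta+dd^cq)(x)\geq0$.

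Along a further subsequence, $\log\abs{S_m}^2-mq$ has local maxima at points $x_m\to x$ with $m^{-1}\log\abs{S_m(x_m)}^2\to v(x)$. Near $x_m$ write $\nabla S_m=(a'+a'')S_m$, with $a'$ of type $(1,0)$ and $a''$ of type $(0,1)$. Then $\partial\log\abs{S_m}^2=a'+\overline{a''}$ and $\theta_m=\frac{\sqrt{-1}}{2\pi}d(a'+a'')$. Hence
\begin{equation*}
 dd^c\log\abs{S_m}^2=-\theta_m^{1,1}+\frac{\sqrt{-1}}{2\pi}\big(\partial a''-\overline{\partial a''}\big).
\end{equation*}
At $x_m$, the form $a''=\db S_m/S_m$ is negligible, and so $a'=m\partial q-\overline{a''}=O(m)$. It follows that $\abs{\partial a''}\leq C\abs{\nabla\db S_m}/\abs{S_m}+C\abs{a'}\abs{a''}$ is negligible at $x_m$ too. Since $dd^c(\log\abs{S_m}^2-mq)\leq0$ there, dividing by $m$ and passing to the limit gives the assertion.
\end{proof}

\begin{prop}\label{upper}
Let $t>0$ and $t':=t+\sup\varphi$. The functions $m^{-p}B^t_{X|Z}(m\varphi)$ are uniformly bounded, and almost everywhere
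\begin{equation*}
 \limsup_{m\to\infty}\frac{B^t_{X|Z}(m\varphi)}{m^p/p!}\,d\mu\leq\one_{\{P^{t'}\varphi=\varphi\}}\theta_\varphi^p .
\end{equation*}
\end{prop}

\begin{proof}
Fix $z\in Z$. We may assume $H^t_m(X|Z)\neq0$. Choose $s_m$ in this space with $\norm{s_m}_{m\varphi}=1$ and $\abs{s_m(z)}^2e^{-m\varphi(z)}=B^t_{X|Z}(m\varphi)(z)$. By Definition \ref{kernel}, $s_m=\iota^*S_m$ with $S_m\in H_m$ and $\norm{S_m}^2_{L^2}\leq e^{t'm}$. Thus $\db S_m$ and $\db s_m$ are negligible in $C^1$, uniformly in $z$. By (\ref{submean}),
\begin{equation}\label{supbounds}
 \abs{S_m}^2\leq Cm^ne^{t'm}\ \text{ on }X,\qquad\abs{s_m}^2\leq Cm^pe^{m\varphi}\ \text{ on }Z.
\end{equation}
This gives the uniform bound.

Next, use the metric multiplied by $e^{-m\varphi}$ and the unitary connection with the same $(0,1)$-part. Trivialize radially at $z$ and dilate the coordinates by $\sqrt m$. The connections converge to the connection on $\mathbb{C}^p$ with constant curvature $\theta_\varphi(z)$. By elliptic estimates, every subsequence of the dilated sections $m^{-p/2}s_m$ has a further subsequence converging locally uniformly. The limit is a holomorphic section of the model bundle, of norm at most one for the constant volume form $d\mu(z)$. The Bergman kernel of the model is $(\theta_\varphi^p/p!\,d\mu)(z)$ if $\theta_\varphi(z)>0$, and zero otherwise. As in \cite{Ber04} we obtain
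\begin{equation}\label{morse}
 \limsup_{m\to\infty}\frac{B^t_{X|Z}(m\varphi)}{m^p/p!}\,d\mu\leq\one_{\{\theta_\varphi>0\}}\theta_\varphi^p .
\end{equation}

Finally, suppose that $m^{-p}B^t_{X|Z}(m\varphi)(z)$ is bounded away from zero along a subsequence. Let $v$ and $w$ be the functions which Lemma \ref{limit} associates with $S_m$ on $X$ and $s_m$ on $Z$. Then $w(z)\geq\varphi(z)$ and $w\leq\iota^*v$. By (\ref{supbounds}), $w\leq\varphi$ and $v\leq t'$, so that $v\leq V+t'$. Hence $w\leq Q^{t'}\varphi$, and $Q^{t'}\varphi(z)=\varphi(z)$. The proposition now follows from (\ref{morse}) and Theorem \ref{PQ}.
\end{proof}

\subsection{Construction of the sections}

Fix $u$ and $\Sigma$ as in Theorem \ref{thin}. The sets $U:=X\setminus\Sigma$ and $U_j:=\{u>-j\}\Subset U$ are Stein.

Choose smooth Hermitian line bundles $M_1,\dots,M_b$ whose Chern classes span $H^2(X,\mathbb{R})$, and write $\alpha=\sum a_ic_1(M_i)$. Since $H^2(U,\mathcal{O})=0$, each $M_i|_U$ has a holomorphic structure. For each $j$, choose a unitary connection on $M_i$ which is the Chern connection of that structure on $U_{j+2}$. Let $\gamma_{i,j}$ be its Chern form. Also choose a smooth function $0\leq\zeta_j\leq1$ which equals $1$ on $U_j$ and has support in $U_{j+1}$.

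Let $j=j(m)\to\infty$ so slowly that the following hold for large $m$:
\begin{itemize}
 \item $\norm{\gamma_{i,j}}_{C^j}\leq\sqrt m$ and $\abs{d\zeta_j}\leq\sqrt m$;
 \item on each ball of radius $m^{-1/2}$ centered in $\overline{U}_{j+1}$, the oscillation of $u$ is less than $1$.
\end{itemize}
The closed real form
\begin{equation*}
 \theta_m:=m\theta-\sum_i\big(ma_i-\lfloor ma_i\rfloor\big)\gamma_{i,j(m)}
\end{equation*}
represents the Chern class of $L_m:=\bigotimes_iM_i^{\lfloor ma_i\rfloor}$. Give $L_m$ a unitary connection with Chern form $\theta_m$. Then $\theta_m/m\to\theta$ in $C^\infty$, and $L_m$ is a holomorphic line bundle on $U_{j(m)+2}$.

Let $H_m$ be the span of the eigensections of $\db^*\db$ on $X$ with eigenvalues at most
\begin{equation*}
 \lambda_m:=e^{-m\sqrt{j(m)}}.
\end{equation*}
For $S\in H_m$ we have $\norm{\db S}_{L^2}\leq\lambda_m^{1/2}\norm{S}_{L^2}$, and $\norm{(\db^*\db)^rS}_{L^2}\leq\norm{S}_{L^2}$ for all $r$. Elliptic estimates on balls of radius $m^{-1/2}$ bound each Sobolev norm of $S$ by a power of $m$ times $\norm{S}_{L^2}$. Interpolation and the Sobolev inequality then give $\norm{\db S}_{C^1}\leq m^C\lambda_m^{1/4}\norm{S}_{L^2}$. So $(L_m,H_m)$ is an almost holomorphic linear series.

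\begin{prop}\label{lower}
Assume $\iota(Z)\nsubseteq\Sigma$. For every $t>0$ and every $\psi\in\mathcal{K}$ with $\psi\leq0$,
\begin{equation*}
 \liminf_{m\to\infty}\frac{\dim H^t_m(X|Z)}{m^p/p!}\geq\int_{\{\iota^*\psi>-t\}}\MA(\iota^*\psi).
\end{equation*}
\end{prop}

\begin{proof}
Fix $0<t_1<t$, and fix $\ep>0$ with $\theta+dd^c\psi\geq2\ep\omega$. Put
\begin{equation*}
 \phi:=\psi+\ep u,\qquad\beta:=\theta+dd^c\psi-\ep\omega,\qquad G:=\{\iota^*\phi>-t_1\}.
\end{equation*}
On $U$ we have $\theta+dd^c\phi=\beta\geq\ep\omega$. The set $G$ is open, and $\phi$ is smooth near $\iota(\overline G)$. Let $z\in G$ be such that $\iota$ is a closed embedding over a neighborhood of $x=\iota(z)$. This holds for almost every $z\in G$. We construct an element of $H^t_m(X|Z)$ which peaks at $z$.

In coordinates $y$ centered at $x$, let $q$ be the Hermitian form with $dd^cq=\beta(x)$. Near $x$ the forms $\gamma_{i,j}$ are of type $(1,1)$ and independent of large $j$. So $L_m$ has a holomorphic frame $e_m$ on a fixed small ball with
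\begin{equation*}
 -\log\big(\abs{e_m}^2e^{-m\phi}\big)=m\big(q(y)+O(\abs{y}^3)\big)+O(\abs{y}^2).
\end{equation*}
Let $\chi$ be a cut-off function equal to $1$ near $x$, with sufficiently small support. By Laplace's method,
\begin{equation}\label{laplace}
 \int_G\iota^*\big(\abs{\chi e_m}^2e^{-m\phi}\big)d\mu\sim\frac{p!}{m^p}\cdot\frac{d\mu}{(\iota^*\beta)^p}(z).
\end{equation}
Moreover $\abs{\db(\chi e_m)}^2e^{-m\phi}\leq Ce^{-cm}$ for some $c>0$.

On the Stein manifold $U_{j(m)+2}$ we have $\theta_m+m\,dd^c\phi\geq(\ep m-C\sqrt m)\omega$. So we can solve $\db v_m=\db(\chi e_m)$ there with $\int\abs{v_m}^2e^{-m\phi}\leq Ce^{-cm}$. By (\ref{submean}),
\begin{equation}\label{err1}
 \abs{v_m}^2e^{-m\phi}\leq Cm^ne^{-cm}\quad\text{on }\iota(G).
\end{equation}
The section $f_m:=\chi e_m-v_m$ is holomorphic on $U_{j(m)+2}$, and $\int\abs{f_m}^2e^{-m\phi}\leq C$. Since $\phi\leq0$, the global section $g_m:=\zeta_{j(m)}f_m$ has $\norm{g_m}_{L^2}\leq C$.

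On the balls of radius $m^{-1/2}$ centered in $\Supp d\zeta_{j(m)}$, we have $\phi\leq\ep u\leq-\ep(j(m)-1)$. Applying (\ref{submean}) to $f_m$ on these balls, we find
\begin{equation*}
 \sup_X\abs{\db g_m}^2\leq Cm^{n+1}e^{-\ep m(j(m)-1)}.
\end{equation*}
Let $S_m$ be the orthogonal projection of $g_m$ to $H_m$. Then $\norm{g_m-S_m}^2_{L^2}\leq\lambda_m^{-1}\norm{\db g_m}^2_{L^2}$. This is negligible, because $\ep j-\sqrt j\to\infty$. Since $\db(g_m-S_m)$ is uniformly negligible, (\ref{submean}) shows that
\begin{equation}\label{err2}
 \sup_X\abs{g_m-S_m}\quad\text{is negligible.}
\end{equation}

Write $S_m=S_m'+S_m''$, where $S'_m$ is the component in the eigenspaces of $R^*R$ with eigenvalues at least $e^{-tm}$. Then $\norm{\iota^*S''_m}^2_{L^2(Z)}\leq Ce^{-tm}$, and $\db S''_m$ is negligible. By (\ref{submean}) on $Z$,
\begin{equation}\label{err3}
 \iota^*\big(\abs{S''_m}^2e^{-m\phi}\big)\leq Cm^pe^{-(t-t_1)m}\quad\text{on }G.
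\end{equation}
By (\ref{err1}), (\ref{err2}) and (\ref{err3}), the section $\iota^*S'_m\in H^t_m(X|Z)$ differs from $\iota^*(\chi e_m)$ by an exponentially small amount, uniformly on $G$ for the weight $e^{-m\iota^*\phi}$.

Let $b_m$ be the Bergman kernel on the diagonal of the image of $H^t_m(X|Z)$ in $L^2(G,e^{-m\iota^*\phi}d\mu)$. By its extremal property and (\ref{laplace}),
\begin{equation*}
 \liminf_{m\to\infty}\frac{b_m}{m^p/p!}\,d\mu\geq(\iota^*\beta)^p\quad\text{almost everywhere on }G.
\end{equation*}
Since $\int_Gb_m\,d\mu\leq\dim H^t_m(X|Z)$, Fatou's lemma gives the lower bound $\int_G(\iota^*\beta)^p$. Now let $\ep\to0$ and $t_1\to t$. The sets $G$ increase to $\{\iota^*\psi>-t\}\setminus\iota^{-1}(\Sigma)$. The set $\iota^{-1}(\Sigma)$ has measure zero, because $\iota^*u\not\equiv-\infty$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu^t_m:=p!\,m^{-p}B^t_{X|Z}(m\varphi)\,d\mu$ and $\nu:=\MA(P_{X|Z}\varphi)$. The mass of $\nu^t_m$ is
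\begin{equation*}
 N^t_m:=p!\,m^{-p}\dim H^t_m(X|Z),
\end{equation*}
which does not depend on $\varphi$. By Proposition \ref{upper}, (\ref{mass}) and dominated convergence, for each fixed $t$
\begin{equation}\label{pospart}
 \int_Z(\nu^t_m-\nu)_+\to0,\qquad\text{and so}\qquad\limsup_{m\to\infty}N^t_m\leq\Vol_{X|Z}(\alpha).
\end{equation}

Put $\delta(t):=\Vol_{X|Z}(\alpha)-\liminf_mN^t_m$. By Lemma \ref{approx} (2) with $t=0$ and (\ref{lsc}), there are $\psi\in\mathcal{K}$ with $\psi\leq0$ for which $\int_Z\MA(\iota^*\psi)$ is arbitrarily close to $\Vol_{X|Z}(\alpha)$. So Proposition \ref{lower} gives $\delta(t)\to0$ as $t\to\infty$.

By (\ref{pospart}) and a diagonal argument, $\limsup N_m^{t_m}\leq\Vol_{X|Z}(\alpha)$ whenever $t_m\to\infty$ slowly enough. This condition does not involve $\varphi$. For fixed $t$ and large $m$ we have $H^t_m(X|Z)\subseteq H^{t_m}_m(X|Z)$, hence $\nu^t_m\leq\nu_m^{t_m}$. Therefore, in total variation,
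\begin{equation*}
 \norm{\nu_m^{t_m}-\nu}\leq\big(N_m^{t_m}-N^t_m\big)+\big(\Vol_{X|Z}(\alpha)-N^t_m\big)+2\int_Z(\nu^t_m-\nu)_+ .
\end{equation*}
The upper limit of the right hand side is at most $2\delta(t)$. Letting $t\to\infty$ proves the convergence. The two dimension formulas follow by taking masses, since $H^t_m(X|X)=H_m$ for $t\geq1$ and large $m$.
\end{proof}

\section{Integral representation for the number of extendable sections}

We now keep $t$ finite and take $\varphi=0$, so that $D_t=\{P^t0=0\}$. Put
\begin{equation*}
 I(t):=\int_{D_t}(\iota^*\theta)^p=\int_{D_t}\MA(P^t0).
\end{equation*}
The equality is Theorem \ref{MAfacts} (3). It shows that $(\iota^*\theta)^p\geq0$ almost everywhere on $D_t$. As the sets $D_t$ increase with $t$, the function $I$ is nondecreasing.

\begin{proof}[Proof of Theorem \ref{weyl}]
The inequality $\limsup_mN^t_m\leq I(t)$ follows from Proposition \ref{upper} and Fatou's lemma, for any almost holomorphic linear series.

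Consider now the series of subsection 3.3, with $\iota(Z)\nsubseteq\Sigma$. Let $0<s<t$, and take $\psi_j\in\mathcal{K}^s(0)$ as in Lemma \ref{approx} (2). The open sets $O_j:=\{\iota^*\psi_j>s-t\}$ increase, and their union contains $D_s$ up to a pluripolar set. Proposition \ref{lower}, applied to $\psi_j-s$, gives for $j\geq k$
\begin{equation*}
 \liminf_{m\to\infty}N^t_m\geq\int_{O_j}\MA(\iota^*\psi_j)\geq\int_{O_k}\MA(\iota^*\psi_j).
\end{equation*}
Let $j\to\infty$ using (\ref{lsc}), and then let $k\to\infty$. We obtain $\liminf_mN^t_m\geq I(s)$. So $N^t_m\to I(t)$ at every point of continuity of $I$.

Finally, $\Vol_{X|Z}(\alpha)-\delta(t)\leq I(t)\leq\Vol_{X|Z}(\alpha)$ by the above and (\ref{mass}). Hence $I(t)\to\Vol_{X|Z}(\alpha)$. This last statement does not involve $\Sigma$, which can be chosen not to contain $\iota(Z)$.
\end{proof}

\begin{rem}
Suppose that $X$ is projective and that $\theta$ is the curvature of a holomorphic line bundle $L$. Then the conclusions of Theorems \ref{main} and \ref{weyl} hold for $H_m=H^0(X,mL)$, with $\Sigma$ empty. Indeed, in Proposition \ref{lower} one solves the $\db$-equation on $X$ itself with the weight $\psi$. The full image of $H^0(X,mL)$ has dimension asymptotic to $\Vol_{X|Z}(\alpha)\,m^p/p!$ by \cite[Theorem 4.1]{His12}, so the last step of the proof of Theorem \ref{main} allows $t_m=\infty$. In this sense Theorem \ref{main} is the extension of the main theorem of \cite{His12} to all big classes. $\hfill\Box$
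\end{rem}

\section{A pluripolar set with Stein complement}

In this section we prove Theorem \ref{thin}. We start with a solution of $\omega+dd^cu=0$ on a few small balls, and enlarge its domain by lowering an obstacle on one coordinate ball at a time. The essential point is that the obstacle drops by a fixed amount at each step, however complicated the domain has become.

\begin{dfn}
A pair $(u,l)$ of real functions on $X$ is {\em admissible} if $l$ is smooth with $\omega+dd^cl>0$, $u$ is continuous with $u\geq l$, and $\omega+dd^cu=0$ on $\{u>l\}$. $\hfill\Box$
\end{dfn}

Such a function $u$ is smooth on $\{u>l\}$ and $\omega$-psh on $X$. We fix the constants
\begin{equation*}
 \tau:=\frac{1}{2b_2(X)+2},\qquad M:=1+\frac n\tau .
\end{equation*}
The first lemma deals with irrational periods. The lower bound on the weights $t_i$ is what makes the size of each step uniform.

\begin{lem}\label{periods}
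Let $\Omega\subseteq X$ be a Stein open set and $B$ a coordinate ball. Assume that $\Omega$ and $W:=\Omega\cap B$ have finitely generated homology, that $\omega=-dd^cu$ on $\Omega$, and that $\omega=dd^c\rho$ on $B$. Then there are a pluriharmonic function $h$ on $\Omega$, finitely many pluriharmonic functions $\phi_i$ on $W$, and numbers $t_i\geq\tau$ with $\sum t_i=1$, such that:
\begin{itemize}
 \item[$(1)$] $u+h+\rho=\sum t_i\phi_i$ on $W$;
 \item[$(2)$] for sufficiently divisible $m$, $m\phi_i=\log\abs{G_i}^2$ with $G_i\in\mathcal{O}^*(W)$.
\end{itemize}
Moreover, $h$ and $\phi_i-u-\rho$ can be taken arbitrarily small on given compact subsets of $\Omega$ and $W$ respectively.
\end{lem}

\begin{proof}
Normalize $d^c$ so that $d^c\log\abs{z}^2$ has period $1$. On a Stein manifold, every class in $H^1(\cdot,\mathbb{R})$ is $[d^ch]$ for a pluriharmonic $h$, since $H^1(\cdot,\mathcal{O})=0$. Fix linear choices of such functions on $\Omega$ and on $W$. Condition (2) holds as soon as $[d^c\phi_i]$ is rational.

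Consider the Mayer--Vietoris sequence
\begin{equation*}
 H^1(\Omega,\mathbb{R})\longrightarrow H^1(W,\mathbb{R})\overset{\delta}{\longrightarrow}H^2(\Omega\cup B,\mathbb{R}).
\end{equation*}
The class $\xi:=[d^c(u+\rho)]$ satisfies $\delta\xi=\pm[\omega]$. So $\xi$ lies in the inverse image $A$ under $\delta$ of the image of $H^2(X,\mathbb{R})$. The subspaces $\ker\delta\subseteq A$ are defined over $\mathbb{Q}$. Write $A=\ker\delta\oplus A_0$ with $A_0$ defined over $\mathbb{Q}$, and $\xi=\xi'+\xi''$ accordingly. Note that $r:=\dim A_0\leq b_2(X)$.

By exactness, there is a small pluriharmonic $h$ on $\Omega$ such that $\xi'+[d^ch]|_W$ is rational. Take a small simplex in $A_0$ with barycenter $\xi''$, and move its vertices slightly to rational points $\xi_0,\dots,\xi_r$. Then $\xi''=\sum t_i\xi_i$ with $\sum t_i=1$ and $t_i\geq1/(2r+2)\geq\tau$. Let $h_i$ be the chosen pluriharmonic function on $W$ with $[d^ch_i]=\xi_i-\xi''$. By linearity the $h_i$ are small and $\sum t_ih_i=0$. The functions $\phi_i:=u+h+\rho+h_i$ have the required properties.
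\end{proof}

\begin{prop}\label{step}
Let $B$ be a ball relatively compact in a coordinate chart. Let $(u,l)$ be admissible, and let $\chi\geq0$ be smooth with compact support in $B$ and $\omega+dd^c(l-M\chi)>0$. For every $\eta>0$ there is an admissible pair $(u',l')$ such that
\begin{equation*}
 l'=l-\chi+12\eta,\qquad u'\leq u+12\eta\ \text{ on }X,\qquad u'\geq u-2\eta\ \text{ on }\{u-l\geq15\eta\}.
\end{equation*}
\end{prop}

\begin{proof}
Write $\omega=dd^c\rho$ near $\overline B$, and put
\begin{equation*}
 d:=u-l,\qquad\lambda:=l-M\chi,\qquad\Lambda:=l+\rho .
\end{equation*}
Choose concentric balls with $\Supp\chi\subseteq B''\Subset B'\Subset B$. Below, $m$ is large and sufficiently divisible, and constants $C$ do not depend on $m$. We shall use the elementary estimate
\begin{equation}\label{cauchy}
 \abs{v(x)}^2\leq Cr^{-2n}\int_{B(x,r)}\abs{v}^2+Cr^2\sup_{B(x,r)}\abs{\db v}^2 .
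\end{equation}

{\em Step 1: a real divisor in $B''$.} On $\{d>0\}$ we have $dd^c(-d)=\omega+dd^cl>0$. Choose $s\in(0,\eta]$ which is a regular value of $d$ and of $d|_{\partial B}$. Then $\Omega:=\{d>s\}$ is Stein, and $\Omega$ and $\Omega\cap B$ are interiors of compact manifolds with corners. Apply Lemma \ref{periods} so that
\begin{equation*}
 \abs{h}\leq\eta\ \text{ on }\{d\geq2\eta\},\qquad\abs{\phi_i-\Lambda-d}\leq\eta\ \text{ on }\{d\geq2\eta\}\cap\overline{B'}.
\end{equation*}
Let $0\leq\zeta\leq1$ be smooth, equal to $0$ on $\{d\leq2\eta\}$ and to $1$ on $\{d\geq3\eta\}$. Extend $\zeta G_i$ by zero to $B$. On $B'$ we have $\abs{\db(\zeta G_i)}^2\leq Ce^{m(\Lambda+4\eta)}$. Solve $\db v_i=\db(\zeta G_i)$ on $B'$ with the strictly psh weight $m\Lambda$. By (\ref{cauchy}) with $r=1/m$, we get $\abs{v_i}^2\leq e^{m(\Lambda+5\eta)}$ on $B''$. So the holomorphic functions $f_i:=\zeta G_i-v_i$ satisfy
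\begin{equation}\label{fbound}
 \abs{f_i}^2\leq4e^{m(\Lambda+\max(d+\eta,\,5\eta))}\quad\text{on }B''.
\end{equation}
On $\{d>7\eta\}\cap B''$ we have $\abs{v_i/G_i}^2\leq e^{-m(d-6\eta)}$. There the function
\begin{equation*}
 \Phi:=\frac2m\sum_it_i\log(1-v_i/G_i)
\end{equation*}
is holomorphic, and
\begin{equation}\label{Phi}
 \abs{\Phi}^2\leq e^{-m(d-6\eta)},\qquad\frac1m\sum_it_i\log\abs{f_i}^2-\rho=u+h+\Re\Phi .
\end{equation}

{\em Step 2: the new domain.} Let $0\leq\kappa\leq1$ be smooth with compact support in $B''$, and equal to $1$ on an open neighborhood $N$ of $\Supp\chi$. On $O:=N\cup\{d>7\eta\}$ define
\begin{equation*}
 w:=\begin{cases}\frac1m\sum_it_i\log\abs{f_i}^2-\rho&\text{on }N,\\[2pt] u+h+\kappa\Re\Phi&\text{on }\{d>7\eta\}.\end{cases}
\end{equation*}
The two definitions agree by (\ref{Phi}), and $e^w$ is continuous. By (\ref{fbound}) and (\ref{Phi}),
\begin{equation}\label{wbound}
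 \abs{w-u}\leq\tfrac32\eta\ \text{ on }\{d>7\eta\},\qquad w<l+10\eta\ \text{ on }O\cap\{d\leq8\eta\}.
\end{equation}
Hence the open set
\begin{equation*}
 \Omega':=\{x\in O\mid w(x)>\lambda(x)+10\eta\}
\end{equation*}
is contained in the compact subset $\Supp\chi\cup\{d\geq8\eta\}$ of $O$.

By (\ref{Phi}) and Cauchy's estimates, $\kappa\Phi\to0$ in $C^\infty$ on $\{d\geq\frac{15}{2}\eta\}$ as $m\to\infty$. Also $\omega+dd^cw=0$ on $\Omega'\cap N$. Therefore $dd^c(\lambda-w)\geq c\,\omega$ on $\Omega'$, with $c>0$ independent of $m$. In particular $-\log(w-\lambda-10\eta)$ is a strictly psh exhaustion function, and $\Omega'$ is Stein.

{\em Step 3: correction of the gluing error.} The form $\Phi\,\db\kappa$ is $\db$-closed on $\Omega'$. On its support we have $\lambda=l$ and $d\geq8\eta$, so $\abs{\Phi}^2e^{m(w-\lambda)}\leq e^{15m\eta/2}$ there. Using the weight $m(\lambda-w)$, we find a smooth function $H$ on $\Omega'$ with
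\begin{equation}\label{H}
 \db H=\Phi\,\db\kappa,\qquad\int_{\Omega'}\abs{H}^2e^{m(w-\lambda)}\leq e^{8m\eta}.
\end{equation}
Now $H$ is holomorphic on $\Omega'\cap N$, and $\kappa\Phi-H$ is holomorphic on $\Omega'\cap\{d>7\eta\}$. Hence
\begin{equation}\label{harmonic}
 \omega+dd^c(w-\Re H)=0\quad\text{on }\Omega'.
\end{equation}

{\em Step 4: a uniform estimate.} Put $l':=l-\chi+12\eta$ and $K:=\{x\in O\mid w(x)\geq l'(x)-\eta\}$. On $K$ we have
\begin{equation}\label{margin}
 w-\lambda\geq(M-1)\chi+11\eta ,
\end{equation}
so $K$ is a compact subset of $\Omega'$. We claim that $\sup_K\abs{H}\to0$ as $m\to\infty$. Let $x\in K$.

Suppose first that $d(x)\geq8\eta$. On $B(x,1/m)$ the gradient of $w-\lambda$ is bounded independently of $m$ and $x$. So this ball lies in $\Omega'$. By (\ref{cauchy}), (\ref{Phi}), (\ref{H}) and (\ref{margin}),
\begin{equation*}
 \abs{H(x)}^2\leq Cm^{2n}e^{-3m\eta}+Ce^{-m\eta}.
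\end{equation*}

Suppose next that $d(x)<8\eta$. Then $x\in\Supp\chi$, and $x$ may be exponentially close to $\partial\Omega'$. The ball $B(x,1/m)$ lies in $N$, and by (\ref{fbound}) we have $\abs{f_i}^2\leq e^{m(\Lambda(x)+10\eta)}$ on it. The numbers
\begin{equation*}
 \kappa_i:=\Lambda(x)+10\eta-\frac1m\log\abs{f_i(x)}^2
\end{equation*}
are therefore nonnegative, and $\sum t_i\kappa_i=l(x)+10\eta-w(x)\leq\chi(x)$. Since $t_i\geq\tau$, each $\kappa_i$ is at most $\chi(x)/\tau$. By the Schwarz lemma, $\abs{f_i}\geq\abs{f_i(x)}/2$ on the ball of radius
\begin{equation*}
 r:=\frac1{4m}\,e^{-m\chi(x)/2\tau}
\end{equation*}
about $x$, for every $i$. On this ball $m(w-\lambda)\geq m(w-\lambda)(x)-C$, so the ball lies in $\Omega'\cap N$. By the mean value inequality, (\ref{H}) and (\ref{margin}),
\begin{equation*}
 \abs{H(x)}^2\leq Cm^{2n}\exp\Big(m\big(\tfrac n\tau\chi(x)-(M-1)\chi(x)-3\eta\big)\Big)=Cm^{2n}e^{-3m\eta}.
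\end{equation*}
This proves the claim.

{\em Step 5: conclusion.} Fix $m$ so large that $\abs{H}<\eta/2$ on $K$. Define $u':=\max(w-\Re H,\,l')$ on $K$, and $u':=l'$ outside $K$. Near $\partial K$ we have $u'=l'$, so $u'$ is continuous. We have $\omega+dd^cl'>0$, since $l-\chi$ is a convex combination of $l$ and $\lambda$. By (\ref{harmonic}), the pair $(u',l')$ is admissible.

The inequality $u'\leq u+12\eta$ follows from (\ref{wbound}) and $l\leq u$. If $d\geq15\eta$, then $w\geq u-\frac32\eta>l'$. Such a point lies in $K$, and $u'\geq u-2\eta$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
We may assume $F\neq\emptyset$. Near each $x\in F$ choose a potential $\rho_x$ of $\omega$ with a strict minimum $\rho_x(x)=0$. For small $a>0$, put $u_0:=\max(a-\rho_x,0)$ near each $x\in F$ and $u_0:=0$ elsewhere. With $l_0:=0$, the pair $(u_0,l_0)$ is admissible.

Cover $X$ by finitely many balls as in Proposition \ref{step}. Multiply a subordinate partition of unity by a small constant $c>0$, and repeat the resulting functions periodically to get a sequence $\chi_0,\chi_1,\dots$. Choose $\eta_k>0$ such that the tails $\sigma_k:=\sum_{i\geq k}\eta_i$ satisfy $15\sigma_0<a$. Define $l_{k+1}:=l_k-\chi_k+12\eta_k$.

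Up to additive constants there are only finitely many functions $l_k$, and their derivatives are $O(c)$. So for small $c$, all $l_k$ and $l_k-M\chi_k$ are strictly $\omega$-psh. The $\chi_k$ sum to $c$ over each period, so $l_k\to-\infty$ uniformly. Proposition \ref{step} now gives admissible pairs $(u_k,l_k)$ inductively. The sequence $u_k+12\sigma_k$ is decreasing. Its limit $u$ is $\omega$-psh or identically $-\infty$.

Put $\Omega_k:=\{u_k-l_k>15\sigma_k\}$. On this open set
\begin{equation*}
 \abs{u_{k+1}-u_k}\leq12\eta_k,\qquad u_{k+1}-l_{k+1}\geq u_k-l_k-14\eta_k>15\sigma_{k+1}.
\end{equation*}
So the sets $\Omega_k$ increase, and $u_i\to u$ uniformly on each of them. Hence $u$ is finite and satisfies $\omega+dd^cu=0$ on $U:=\bigcup_k\Omega_k$. This set contains $F$.

Conversely, if $u(x)>-\infty$, then $u_k(x)-l_k(x)\to+\infty$, and so $x\in U$. Thus $\Sigma=\{u=-\infty\}$ is the compact set $X\setminus U$. By upper semicontinuity, $u$ tends to $-\infty$ at $\Sigma$. So $-u$ is a strictly psh exhaustion function of $U$, and $U$ is Stein. Subtracting a constant makes $u\leq0$.
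\end{proof}

\begin{thebibliography}{ELMNP09}

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, {\em The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. {\bf 37} (1976).

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982).

\bibitem[Ber04]{Ber04} R. Berman, {\em Bergman kernels and local holomorphic Morse inequalities}, Math. Z. {\bf 248} (2004).

\bibitem[Ber09]{Ber09} R. Berman, {\em Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. {\bf 131} (2009).

\bibitem[Bou04]{Bou04} S. Boucksom, {\em Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004).

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, {\em Monge--Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205} (2010).

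\bibitem[CM15]{CM15} H. Chen and C. Maclean, {\em Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. {\bf 146} (2015).

\bibitem[CT22]{CT22} T. C. Collins and V. Tosatti, {\em Restricted volumes on K\"ahler manifolds}, arXiv:1608.07089.

\bibitem[CGZ13]{CGZ13} D. Coman, V. Guedj and A. Zeriahi, {\em Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. {\bf 676} (2013).

\bibitem[Dem82]{Dem82} J.-P. Demailly, {\em Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982).

\bibitem[Dem92]{Dem92} J.-P. Demailly, {\em Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992).

\bibitem[Dem10]{Dem10} J.-P. Demailly, {\em Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J. Math. {\bf 78} (2010).

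\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u{a}un, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004).

\bibitem[DNT21]{DNT21} E. Di Nezza and S. Trapani, {\em Monge--Amp\`ere measures on contact sets}, arXiv:1912.12720.

\bibitem[DS95]{DS95} J. Duval and N. Sibony, {\em Polynomial convexity, rational convexity, and currents}, Duke Math. J. {\bf 79} (1995).

\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, {\em Restricted volumes and base loci of linear series}, Amer. J. Math. {\bf 131} (2009).

\bibitem[EGZ11]{EGZ11} P. Eyssidieux, V. Guedj and A. Zeriahi, {\em Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. {\bf 64} (2011).

\bibitem[Fin21]{Fin21} S. Finski, {\em Semiclassical Ohsawa--Takegoshi extension theorem and asymptotics of the orthogonal Bergman kernel}, arXiv:2109.06851.

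\bibitem[Gue99]{Gue99} V. Guedj, {\em Approximation of currents on complex manifolds}, Math. Ann. {\bf 313} (1999).

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, {\em Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics {\bf 26}, 2017.

\bibitem[His12]{His12} T. Hisamoto, {\em Restricted Bergman kernel asymptotics}, Trans. Amer. Math. Soc. {\bf 364} (2012).

\bibitem[Lae02]{Lae02} L. Laeng, {\em Estimations spectrales asymptotiques en g\'eom\'etrie hermitienne}, Th\`ese, Universit\'e Grenoble I, 2002.

\bibitem[LMMQ26]{LMMQ26} B. Liu, X. Ma, G. Marinescu and X. Qin, {\em Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem[Mat13]{Mat13} S. Matsumura, {\em Restricted volumes and divisorial Zariski decompositions}, Amer. J. Math. {\bf 135} (2013).

\bibitem[McC21]{McC21} N. McCleerey, {\em Plurisupported currents on compact K\"ahler manifolds}, arXiv preprint, 2021.

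\bibitem[Pop13]{Pop13} D. Popovici, {\em Transcendental K\"ahler cohomology classes}, Publ. Res. Inst. Math. Sci. {\bf 49} (2013).

\bibitem[Tia90]{Tia90} G. Tian, {\em On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990).

\bibitem[Tos26]{Tos26} V. Tosatti, {\em Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[WN21]{WN21} D. Witt Nystr\"om, {\em Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, arXiv:2103.03660.

\end{thebibliography}

\end{document}
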